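\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathrm{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MI}{\mathcal{I}}

\title{Gram matrix characterization of random sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sign matrix is a matrix with entries $\pm1$. An $n\times m$ sign matrix $X$ is \emph{determined by its Gram matrix} if every sign matrix $Y$ with $YY^\T=XX^\T$ arises from $X$ by permuting and negating columns. Classical results on the span of random sign vectors show that almost all $X$ have this property when $m\le n-C$, but they give nothing for $m\ge n$. We prove that almost all $X$ have it whenever $m\le cn\log n$, where $c>0$ is an absolute constant. In particular, this holds for square matrices and for every fixed ratio $m/n$. The order $n\log n$ is best possible: almost no $X$ has the property when $m\ge(\frac14+\varepsilon)n\log_2n$. Both statements carry over to $(0,1)$-matrices. The proof uses entropy inequalities to confine the problem to a few columns, where it applies the method of rational orthogonal matrices from the generalized spectral characterization of graphs.
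\end{abstract}

\section{Introduction}

Let $X$ be an $n\times m$ \emph{sign matrix}, that is, a matrix with entries in $\{1,-1\}$. Its \emph{Gram matrix} $XX^\T$ lists the inner products of its rows. If $P$ is a signed permutation matrix, then $XP$ has the same Gram matrix as $X$. One would like to know how often this is the only ambiguity.

\begin{definition}
A sign matrix $X$ is \emph{determined by its Gram matrix} (DG for short) if every sign matrix $Y$ with $YY^\T=XX^\T$ equals $XP$ for some signed permutation matrix $P$.
\end{definition}

The question arises in several areas. For a $(0,1)$-matrix $Z$, the matrix $ZZ^\T$ is the one-mode projection of a two-mode network. Everett and Borgatti \cite{EB} asked whether a network can be recovered from its projections, and families for which it cannot were constructed in \cite{Kir,KK}. Kueng and Tropp \cite{KT} proved uniqueness for sign decompositions of positive semidefinite matrices, with an efficient algorithm, under a condition that requires $m=O(\sqrt n)$. In statistical physics, $XX^\T$ is the Hebbian matrix of $m$ random patterns, and its factorization for $m$ proportional to $n$ has been studied by non-rigorous methods \cite{BCKO,CM}.

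The best rigorous result for random matrices that we know comes from the following theorem. Odlyzko \cite{Odl} proved it in a slightly smaller range, and Kahn, Koml\'os and Szemer\'edi \cite{KKS} in this form. Its relevance to binary factorization was pointed out in \cite{SHL}.

\begin{theorem}[\cite{KKS,Odl}]\label{span}
There is a constant $C$ such that for $m\le n-C$ the following holds with probability $1-o(1)$: $m$ random vectors in $\{1,-1\}^n$ are linearly independent, and their span contains no sign vector other than themselves and their negatives.
\end{theorem}

Since $XX^\T$ determines the column space of $X$, almost all sign matrices with $m\le n-C$ are DG. For $m\ge n$ the column space is usually the whole space, and the argument is void. To our knowledge the following problem has been open for every $m\ge n$.

\begin{problem}\label{prob}
For which $m=m(n)$ are almost all $n\times m$ sign matrices DG? Does this hold for $m=n$, and for $m=\lfloor\alpha n\rfloor$ with $\alpha$ an arbitrary positive constant?
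\end{problem}

Exceptions do exist, as the matrix behind Godsil--McKay switching \cite{GM} shows.

\begin{example}
Let $J$ be the all-one matrix of order $4$, and put
\[
X=\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},\qquad Q=\tfrac12J-I .
\]
The matrix $Q$ is orthogonal, and $XQ$ is obtained from $X$ by negating the last three rows. As $X$ is invertible and $Q$ is not a signed permutation matrix, $X$ is not DG.
\end{example}

One step of our proof uses the method of Wang and Xu \cite{WX} and Wang \cite{Wang}, as presented for mixed graphs by Wang, Qiu, Qian and Wang \cite{WQQW}. If two graphs have the same generalized spectrum, then their walk matrices have the same Gram matrix. When the walk matrices are nonsingular, they therefore differ by a unique rational orthogonal (or unitary) matrix. One then shows that this matrix has level $1$, which makes it a permutation matrix. In \cite{WQQW} this is done in two stages: the matrix is first shown to be close to a permutation matrix, and for undirected graphs the remaining possibilities are then removed. Recently Xiang \cite{Xiang} used levels to prove that almost all graphs are determined by their generalized spectrum.

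In Problem~\ref{prob}, for $m>n$ the orthogonal matrix is not unique, so there is no level to estimate. We replace it by the set of pairs of sign vectors that it could match, and show that such a set is either small or close to a signed permutation. Repeating this step confines the problem to a few columns, where the rational orthogonal matrix is unique again. The outcome is that almost all sign matrices are DG for $m\le cn\log n$ (Theorem~\ref{main}), while almost none is for $m\ge(\frac14+\varepsilon)n\log_2n$ (Theorem~\ref{upper}). This answers the second question of Problem~\ref{prob} affirmatively, and answers the first up to a constant factor.

Section 2 treats rational orthogonal matrices and the sets that replace them. Section 3 proves a stability theorem for these sets by entropy inequalities. The main theorem is proved in Section 4. Section 5 deals with larger $m$ and with $(0,1)$-matrices, and Section 6 lists what remains open.

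\section{Rational orthogonal matrices and additive sets}

Let $\Omega_m=\{1,-1\}^m$, regarded as a set of row vectors, and let $d$ be the Hamming distance. We write $X_R$ for the submatrix of $X$ with rows in $R$, and $X_{R,K}$ for the one with rows in $R$ and columns in $K$. For a vector $x$, $x_K$ is its restriction to $K$. Logarithms are binary. Random sign matrices and vectors are uniform unless we say otherwise. \emph{With high probability} means with probability $1-o(1)$ as $n\to\infty$, uniformly in $m$.

We use two standard facts about a random $x\in\Omega_m$. If $v$ has $u\ge1$ nonzero entries, then
\begin{equation}\label{LO}
\Pr(xv^\T=0)\le\min\{1/2,\,u^{-1/2}\}
\end{equation}
by Erd\H{o}s's form of the Littlewood--Offord inequality \cite{Erd}. If $M$ has rank $\rho$, then for every $w$,
\begin{equation}\label{Od}
\Pr(Mx^\T=w)\le2^{-\rho},
\end{equation}
because some $\rho$ coordinates of a solution are determined by the others \cite{Odl}.

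The next statement is the counterpart of the correspondence between cospectral mates and rational unitary matrices in \cite{WQQW}.

\begin{lemma}\label{rational}
Let $X,Y$ be $n\times s$ sign matrices with $YY^\T=XX^\T$, and suppose that $X$ has rank $s$. Then there is a unique matrix $Q$ with $Y=XQ$. It is orthogonal, and $Q=M^{-1}N$ for some sign matrices $M,N$ of order $s$.
\end{lemma}
\begin{proof}
Both $X$ and $Y$ have the column space of $XX^\T$, so $Q$ exists and is unique. From $X(QQ^\T-I)X^\T=0$ we get $QQ^\T=I$. Let $M$ consist of $s$ independent rows of $X$, and $N$ of the corresponding rows of $Y$. Then $MQ=N$.
\end{proof}

The \emph{level} $\ell(Q)$ of a rational orthogonal matrix $Q$ is the least positive integer $\ell$ such that $\ell Q$ is integral. It equals $1$ exactly when $Q$ is a signed permutation matrix.

\begin{lemma}\label{half}
If $Q$ has order $s$ and $\ell(Q)>1$, then $xQ\in\Omega_s$ for at most half of all $x\in\Omega_s$.
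\end{lemma}
\begin{proof}
Some entry satisfies $0<|q_{ij}|<1$. Negating $x_i$ changes $(xQ)_j$ by $\pm2q_{ij}$, which is not a difference of two signs.
\end{proof}

This is enough when there are few columns. A union bound over rational orthogonal matrices was used in a similar way for random graphs by Wang and Zhao \cite{WZ}.

\begin{theorem}\label{narrow}
Let $X$ be a random $n\times m$ sign matrix with $m\le n^2$. With high probability, $X_{R,K}$ is DG for all $R,K$ with $|R|\ge0.9n$ and $1\le|K|\le n^{1/3}$.
\end{theorem}
\begin{proof}
Fix $K$ and put $s=|K|$. Suppose that $X_{R,K}$ is not DG. If its rank is less than $s$, then its rows lie in a proper subspace spanned by sign vectors, and there are at most $2^{s^2}$ such subspaces. Otherwise, by Lemma~\ref{rational}, its rows lie in $\{x\in\Omega_s: xQ\in\Omega_s\}$ for one of at most $2^{2s^2}$ matrices $Q$ with $\ell(Q)>1$. By \eqref{LO} and Lemma~\ref{half}, each of these sets contains at most half of $\Omega_s$. By Hoeffding's inequality, it contains the restrictions of $0.9n$ rows of $X$ with probability at most $e^{-0.32n}$. The total number of choices for $K$ and the set is at most $\sum_{s\le n^{1/3}}m^s2^{2s^2+1}=2^{o(n)}$.
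\end{proof}

When there are many columns we retain a single property of the map $x\mapsto xQ$, namely that it respects sums.

\begin{definition}
A set $S\subseteq\Omega_m\times\Omega_m$ is \emph{additive} if, for any four pairs $(x^{(i)},y^{(i)})\in S$,
\[
y^{(1)}+y^{(2)}=y^{(3)}+y^{(4)}\quad\Longrightarrow\quad x^{(1)}+x^{(2)}=x^{(3)}+x^{(4)} .
\]
It has \emph{width at most} $t$ if $d(x,y)\le t$ for all $(x,y)\in S$.
\end{definition}

In other words, $y\mapsto x$ is a Freiman homomorphism. For pairs $(x,y),(x',y')$ in an additive set, $y$ determines $x$, the sum $y+y'$ determines $x+x'$, and the difference $y-y'$ determines $x-x'$.

Let $V_t$ be the set of nonzero vectors in $\{0,\pm1,\pm2\}^m$ with at most $4t$ nonzero entries. For matrices $M,N$ of the same size with $m$ columns, put
\[
S(M,N,t)=\{(x,y)\in\Omega_m\times\Omega_m:\ d(x,y)\le t,\ Mx^\T=Ny^\T\}.
\]

\begin{lemma}\label{isadditive}
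If $Mv^\T\neq0$ for all $v\in V_t$, then $S(M,N,t)$ is additive.
\end{lemma}
\begin{proof}
Suppose that $y^{(1)}+y^{(2)}=y^{(3)}+y^{(4)}$, and let $v=\frac12(x^{(1)}+x^{(2)}-x^{(3)}-x^{(4)})$. Then $Mv^\T=0$, and $v$ vanishes at every coordinate where $x^{(i)}$ and $y^{(i)}$ agree for all $i$. Thus $v\in V_t\cup\{0\}$, and so $v=0$.
\end{proof}

The following theorem takes the place of Lemma~\ref{half} for additive sets.

\begin{theorem}\label{stability}
There is an absolute constant $c_0>0$ with the following property. For every additive set $S\subseteq\Omega_m\times\Omega_m$ of width at most $t$, where $t>0$, there is a signed permutation matrix $P$ such that the set
\[
\mathcal E=\{x:\ (x,y)\in S\text{ for some }y\text{ with }d(xP,y)>t/2\}
\]
has at most $2^{m-c_0t}$ elements.
\end{theorem}

\section{Some entropy inequalities}

This section proves Theorem~\ref{stability}. Random vectors here need not be uniform. We write $H$ for Shannon entropy, $\MI$ for mutual information and $h$ for the binary entropy function, which satisfies $h(p)\le2\sqrt p$. Besides the usual rules for entropy we need two known results.
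\begin{itemize}
\item[(M)] (Marton \cite{Mar}) Any random $y\in\Omega_s$ can be coupled with a uniform $a\in\Omega_s$ so that $\E\,d(a,y)\le\sqrt{s(s-H(y))}$.
\item[(F)] (Friedgut, Kalai and Naor \cite{FKN}) If $b:\Omega_s\to\{1,-1\}$ has Fourier weight at least $1-\eta$ in degree one, then $b$ agrees with one of the functions $a\mapsto\pm a_k$ outside a set of density $O(\eta)$.
\end{itemize}

Fix $\delta=2^{-52}$. The first lemma says that a sparse vector can nearly be recovered from its sum with an independent copy. Its coordinate-by-coordinate proof follows an idea of Gilmer \cite{Gil}.

\begin{lemma}\label{sparse}
Let $f$ be a random vector with entries in $\{0,\pm1\}$ such that $\Pr(f_j\ne0)\le\delta$ for all $j$, and let $f'$ be an independent copy. Then $H(f\mid f\pm f')\le H(f)/4$ for either choice of sign.
\end{lemma}
\begin{proof}
By the chain rule,
\[
H(f\mid f\pm f')\le\sum_jH(f_j\mid f_j\pm f'_j,\,f_{<j},\,f'_{<j}).
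\]
Fix $j$. Let $\nu$ be the law of $f_j$ given $f_{<j}$, and $\nu'$ that of $f'_j$ given $f'_{<j}$. These random laws are independent and identically distributed. The $j$th term is $\E\Phi$, where $\Phi=H(a\mid a\pm a')$ for independent $a\sim\nu$ and $a'\sim\nu'$. Since $\E H(\nu)=H(f_j\mid f_{<j})$, it suffices to prove $\E\Phi\le\E H(\nu)/4$.

We have $\Phi=H(a'\mid a\pm a')$, so $\Phi\le\min\{H(\nu),H(\nu')\}$. Let $a_0,a_0'$ be most likely values of $a,a'$, and put $q=\Pr(a\ne a_0)$ and $q'=\Pr(a'\ne a_0')$. Let $N$ indicate that both $a\ne a_0$ and $a'\ne a_0'$. If $N=0$ and $a\pm a'=a_0\pm a_0'$, then $a=a_0$. Hence
\[
\Phi\le H(N)+H(a\mid N,a\pm a')\le h(qq')+(q+q')\log3\le3(q+q').
\]
Also $H(\nu)\ge q\log(1/q)$. So if $q,q'\le2^{-48}$, then $\Phi\le(H(\nu)+H(\nu'))/16$. This case contributes at most $\E H(\nu)/8$.

Since $\E q\le\Pr(f_j\ne0)\le\delta$, the event $q>2^{-48}$ has probability at most $1/16$. On it we use $\Phi\le H(\nu')$, so by independence it contributes at most $\E H(\nu)/16$. The same holds for the event $q'>2^{-48}$, and the three contributions add up to $\E H(\nu)/4$.
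\end{proof}

We now treat separately the coordinates in which $x$ and $y$ rarely differ and those in which they often differ.

\begin{lemma}\label{light}
Let $(x,y)$ be a random element of an additive set, with $H(x)\ge m-\Delta$. Put $L=\{j:\Pr(x_j\ne y_j)\le\delta\}$ and $f=\frac12(y-x)_L$. Then $H(f)\le6\Delta$ and $\E\,d(x_L,y_L)\le7\Delta$.
\end{lemma}
\begin{proof}
Both $x$ and $f$ are functions of $y$, so $H(y)\ge m-\Delta$. Let $(x',y',f')$ be an independent copy, and let $T=\{j:y_j=y'_j\}$. Since $H(T\mid y)=H(y')\ge m-\Delta$, we have $\MI(y;T)\le\Delta$. Therefore $H(f\mid T)\ge H(f)-\Delta$, and
\[
\MI(y_T;y_{T^c}\mid T)\le m-H(y\mid T)\le2\Delta .
\]
The pair $(T,y_T)$ determines $y+y'$, and hence $f+f'$. The pair $(T,y_{T^c})$ determines $y-y'$, and hence $f-f'$. By Lemma~\ref{sparse},
\[
H(f)-\Delta\le H(f\mid T)\le H(f\mid T,y_T)+H(f\mid T,y_{T^c})+\MI(y_T;y_{T^c}\mid T)\le\tfrac12H(f)+2\Delta .
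\]
This gives $H(f)\le6\Delta$. Finally, $y_j=f_j$ whenever $f_j\neq0$, so
\[
m-\E\,d(x_L,y_L)\ge H(y\mid f)\ge m-7\Delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{heavy}
For every $\varepsilon>0$ there is $\theta>0$ with the following property. Let $(x,y)$ be a random element of an additive set, let $K$ be a set of $s\ge1$ coordinates, and put $\sigma=(x_{K^c},y_{K^c})$. Suppose that
\[
H(x_K)\ge(1-\theta)s,\qquad H(y_K\mid\sigma)\ge(1-\theta)s,\qquad H(y_K\mid x_K,\sigma)\le\theta s .
\]
Then $\E\,d(x_KP,y_K)\le\varepsilon s$ for some signed permutation matrix $P$ of order $s$.
\end{lemma}
\begin{proof}
Let $\theta$ be small and put $\zeta=h(\sqrt\theta)\ge\sqrt\theta$. All implied constants below are absolute. Apply (M) for each value of $\sigma$ and average. This couples $(x,y)$ with a uniform vector $a\in\{1,-1\}^K$ that is independent of $\sigma$ and satisfies $\E\,d(a,y_K)\le\sqrt\theta\,s$.

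Let $F\subseteq K$ contain each element independently with probability $1/4$, independently of $a$. Let $a'$ be obtained from $a$ by negating the coordinates in $F$. Given $(a,a')$, draw $(x,y)$ and $(x',y')$ independently, from the conditional laws that the coupling assigns to $a$ and to $a'$. Then $(\sigma,\sigma')$ is independent of $(a,F)$.

\medskip\noindent\textbf{Claim 1}: $\E\,d(x_K,x'_K)\le(\frac14+O(\zeta))s$.

Let $D$ be the set on which $a$ and $y_K$ differ, and define $D'$ likewise. Each has expected size at most $\sqrt\theta\,s$, and hence entropy at most $\zeta s$. The vector $y_K-y'_K$ is determined by $F,D,D'$ and the restriction of $a$ to $F\cup D\cup D'$. Also $y_K$ and $D$ determine $a$. Consequently
\begin{align*}
H(y_K\mid y_K-y'_K,\sigma,\sigma')&\ge H(a\mid F,\sigma,\sigma')-H(D,D')-\E|F\cup D\cup D'|-H(D)\\
&\ge(\tfrac34-5\zeta)s .
\end{align*}
On the other hand, $y_K-y'_K$, $\sigma$ and $\sigma'$ determine $y-y'$, and hence $x_K-x'_K$. So the left side is at most
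\begin{align*}
H(y_K\mid x_K-x'_K,\sigma,\sigma')&\le H(x_K\mid x_K-x'_K)+H(y_K\mid x_K,\sigma)\\
&\le s-\E\,d(x_K,x'_K)+\theta s .
\end{align*}
Comparing the two bounds proves Claim 1.

\medskip\noindent\textbf{Claim 2}: There are a map $\pi:K\to K$ and signs $\epsilon_j$ with $\sum_{j\in K}\Pr(x_j\ne\epsilon_ja_{\pi(j)})=O(\zeta)s$.

Put $g_j(a)=\E(x_j\mid a)\in[-1,1]$, and let $1-\eta_j$ be the Fourier weight of $g_j$ in degree one. Then
\[
\E\,x_jx'_j=\sum_{A\subseteq K}2^{-|A|}\hat g_j(A)^2\le(\E x_j)^2+\frac{1-\eta_j}{2}+\frac{\eta_j}{4}.
\]
Pinsker's inequality gives $\sum_{j\in K}(\E x_j)^2\le2(s-H(x_K))\le2\theta s$. Claim 1 gives $\sum_{j\in K}\E\,x_jx'_j\ge(\frac12-O(\zeta))s$. It follows that $\sum_{j\in K}\eta_j=O(\zeta)s$.

Let $b_j=\pm1$ be the sign of $g_j$. We have $\E(1-|g_j|)\le\E(1-g_j^2)\le\eta_j$, so $\Pr(x_j\ne b_j(a))\le\eta_j$. Both $b_j$ and the degree one part of $g_j$ lie within $\sqrt{\eta_j}$ of $g_j$ in $L^2$. Thus $b_j$ has weight at least $1-4\eta_j$ in degree one, and (F) proves Claim 2.

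\medskip
By Claim 2, $(1-\theta)s\le H(x_K)\le|\pi(K)|+h(O(\zeta))s$. So $\pi$ becomes a bijection after we change at most $(\theta+h(O(\zeta)))s$ of its values. As $\E\,d(a,y_K)\le\zeta s$, the resulting signed permutation gives
\[
\E\,d(x_KP,y_K)\le\bigl(O(\zeta)+h(O(\zeta))\bigr)s ,
\]
which is at most $\varepsilon s$ for small $\theta$.
\end{proof}

\begin{corollary}\label{entropic}
For every $\varepsilon>0$ there is $\gamma>0$ with the following property. If $(x,y)$ is a random element of an additive set of width at most $t$, and $H(x)\ge m-\gamma t$, then $\E\,d(xP,y)\le\varepsilon t$ for some signed permutation matrix $P$.
\end{corollary}
\begin{proof}
Put $\Delta=\gamma t$ with $\gamma\le\varepsilon/14$, and take $L$ and $f$ from Lemma~\ref{light}. Then $\E\,d(x_L,y_L)\le\varepsilon t/2$. Let $K=L^c$ and $s=|K|$. Since $\E\,d(x,y)\le t$, we have $s\le t/\delta$. If $s\le\varepsilon t/2$, take $P=I$.

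Otherwise $7\Delta\le(14\gamma/\varepsilon)s$. The variable $\sigma=(x_L,y_L)$ is a function of $(y_L,f)$, so
\[
H(y_K\mid\sigma)\ge H(y)-|L|-H(f)\ge s-7\Delta .
\]
Also $H(x_K)\ge s-\Delta$ and $H(y_K\mid x_K,\sigma)\le H(y)-H(x)\le\Delta$. For small $\gamma$ we may therefore apply Lemma~\ref{heavy} with $\varepsilon\delta/2$ in place of $\varepsilon$. It gives a signed permutation of $K$ with expected error at most $\varepsilon\delta s/2\le\varepsilon t/2$. Extend it by the identity on $L$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{stability}.}
Take $\gamma$ from Corollary~\ref{entropic} for $\varepsilon=0.01$, and let $c_0=\min\{\gamma,0.01\}$. We may assume that more than $2^{m-c_0t}$ vectors $x$ occur as first members of pairs in $S$. Choose a partner $y$ for each, and let $\mu_1$ be uniform on these pairs. Corollary~\ref{entropic} gives $P$ with $\E_{\mu_1}d(xP,y)\le0.01t$.

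Suppose to the contrary that $|\mathcal E|>2^{m-c_0t}$ for this $P$. For each $x\in\mathcal E$ choose a partner $y$ with $d(xP,y)>t/2$, and let $\mu_2$ be uniform on these pairs. By concavity of entropy, Corollary~\ref{entropic} also applies to $\frac12(\mu_1+\mu_2)$. So there is $P'$ with $\E_{\mu_i}d(xP',y)\le0.02t$ for $i=1,2$. In particular $\E_{\mu_1}d(xP,xP')\le0.03t$.

Let $k$ be the number of columns in which $P$ and $P'$ differ. Each such column compares two signed coordinates of $x$, and each coordinate of $x$ takes part in at most two comparisons. Hence at least $k/3$ of the comparisons involve disjoint coordinates. For uniform $x$ they fail independently, each with probability at least $1/2$, so $\E\,2^{-d(xP,xP')}\le(3/4)^{k/3}$. The Gibbs inequality
\[
\E_{\mu_1}\varphi(x)\le m-H_{\mu_1}(x)+\log\E_{\mathrm{unif}}2^{\varphi(x)},
\]
applied to $\varphi(x)=-d(xP,xP')$, now gives $\frac k3\log\frac43\le0.03t+c_0t$. Thus $k\le0.3t$. But then $\E_{\mu_2}d(xP,y)\le k+0.02t<t/2$, a contradiction. \hfill$\Box$

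\section{Main result}

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for $1\le m\le cn\log n$, a random $n\times m$ sign matrix is DG with high probability.
\end{theorem}

For $m\le n^{1/10}$ this is contained in Theorem~\ref{narrow}. So throughout this section $n^{1/10}<m\le cn\log n$ and $n$ is large. The matrix $X$ is a random $n\times m$ sign matrix with rows $x_1,\dots,x_n$, and the rows of a second matrix $Y$ are $y_1,\dots,y_n$.

Put $t_j=m/2^j$, and call $j\ge0$ a \emph{stage} if $t_j>n^{1/10}$. For each stage define
\[
b_j=\Bigl\lceil\frac{700(j+1)t_j}{\log n}\Bigr\rceil,\qquad r_j=\Bigl\lceil\frac{4(j+1)b_j+2n/t_j}{c_0}\Bigr\rceil .
\]
Since $\sum_j(j+1)^22^{-j}$ converges, the sum of $b_j+r_j$ over all stages is $O(m/\log n+n^{9/10})$. We fix $c$ so small that
\begin{equation}\label{budget}
\sum_j(b_j+r_j)\le n/10 .
\end{equation}
For each stage, fix $\lfloor n/b_j\rfloor$ disjoint sets of $b_j$ row indices, called the \emph{$j$-blocks}.

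The next lemma is a robust form of the coin-weighing bound of Erd\H{o}s and R\'enyi \cite{ER}. It is the source of the factor $\log n$.

\begin{lemma}\label{separate}
With high probability the following holds. For every stage $j$ and every set $R$ of at least $0.9n$ rows, there is a $j$-block $B$ such that $X_{B\cap R}v^\T\ne0$ for all $v\in V_{t_j}$.
\end{lemma}
\begin{proof}
Write $t=t_j$ and $b=b_j$. By \eqref{budget} the $j$-blocks cover at least $0.9n$ rows, so some block has at least $4b/5$ of its rows in $R$. It therefore suffices to show that, with high probability, no block has $4b/5$ rows orthogonal to a single $v\in V_t$. Fix a block, and let $u$ be the number of nonzero entries of $v$.

\medskip\noindent\emph{Case} 1: $u\le n^{1/20}$.

By \eqref{LO} and Hoeffding's inequality, the probability for one $v$ is at most $e^{-0.18b}$, and $b\ge n^{1/10}/\log n$. There are at most $(4m+1)^{n^{1/20}}$ such vectors.

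\medskip\noindent\emph{Case} 2: $u>n^{1/20}$.

By \eqref{LO}, the probability for one $v$ is at most $2^bn^{-b/50}\le n^{-b/100}\le2^{-7(j+1)t}$. We have $|V_t|\le(e2^j)^{4t}$ if $j\ge2$, and $|V_t|\le5^m$ always. So $|V_t|\le2^{6(j+1)t}$ at every stage.

\medskip
In both cases the total probability is $O(e^{-n^{1/20}})$. There are only $O(n\log n)$ blocks altogether, and the lemma follows.
\end{proof}

\subsection{The case of distant rows}

\begin{theorem}\label{far}
With high probability the following holds. For every sign matrix $Y$ with $YY^\T=XX^\T$ there is a signed permutation matrix $P$ such that $d(x_i,y_iP)\le n^{1/10}$ for at least $0.9n$ indices $i$.
\end{theorem}

We use a few rows of $Y$ as a fingerprint that constrains all other rows, in the manner of Kleitman and Winston \cite{KW}. A \emph{fingerprint} at stage $j$ consists of a $j$-block $B$, a subset $B'\subseteq B$, and a set of at most $t_j$ columns for each row in $B'$. Negating the indicated entries of $X_{B'}$ gives a matrix $N$. If $S(X_{B'},N,t_j)$ is additive, we choose $P$ and $\mathcal E$ for it by Theorem~\ref{stability}, according to a fixed rule. Otherwise we put $\mathcal E=\emptyset$.

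\begin{lemma}\label{finger}
With high probability, for every stage $j$ and every fingerprint at that stage, fewer than $r_j$ indices $i\notin B$ satisfy $x_i\in\mathcal E$.
\end{lemma}
\begin{proof}
Write $t,b,r$ for $t_j,b_j,r_j$. There are at most $(e2^j)^t\le2^{2(j+1)t}$ sets of at most $t$ columns. So the number of fingerprints is at most
\[
n\,2^b\,2^{2(j+1)tb}\le2^{4(j+1)tb}.
\]
For a fixed fingerprint, $\mathcal E$ depends only on $X_B$ and has density at most $2^{-c_0t}$. The rows outside $B$ are independent of $X_B$. Thus at least $r$ of them lie in $\mathcal E$ with probability at most
\[
2^n2^{-c_0tr}\le2^{-n-4(j+1)tb}.
\]
Summing over all fingerprints and all $O(\log n)$ stages proves the lemma.
\end{proof}

\noindent\emph{Proof of Theorem \ref{far}.}
Assume the conclusions of Lemmas~\ref{separate} and~\ref{finger}. We show by induction on $j$ that, after $Y$ is multiplied on the right by a signed permutation matrix, the set
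\[
R=\{i:d(x_i,y_i)\le t_j\}
\]
omits at most $\sum_{k<j}(b_k+r_k)$ indices. This is trivial for $j=0$.

Suppose that it holds for a stage $j$. Then $|R|\ge0.9n$ by \eqref{budget}. Take $B$ from Lemma~\ref{separate} and put $B'=B\cap R$. The entries in which $X_{B'}$ and $Y_{B'}$ differ define a fingerprint with $N=Y_{B'}$. By Lemma~\ref{isadditive}, the set $S=S(X_{B'},Y_{B'},t_j)$ is additive. Let $P$ and $\mathcal E$ be chosen for it as above.

The equality of the Gram matrices gives $X_{B'}x_i^\T=Y_{B'}y_i^\T$ for all $i$. Hence $(x_i,y_i)\in S$ for every $i\in R$. If also $x_i\notin\mathcal E$, then
\[
d(x_i,y_iP^{-1})=d(x_iP,y_i)\le t_j/2=t_{j+1}.
\]
By Lemma~\ref{finger}, this covers all but at most $b_j+r_j$ indices of $R$. Replacing $Y$ by $YP^{-1}$ completes the induction. The theorem follows from \eqref{budget} at the first $j$ with $t_j\le n^{1/10}$. \hfill$\Box$

\subsection{The case of close rows}

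\begin{theorem}\label{near}
With high probability the following holds. If $Y$ is a sign matrix with $YY^\T=XX^\T$, and $d(x_i,y_i)\le n^{1/10}$ for at least $0.9n$ indices $i$, then $Y=XP$ for a signed permutation matrix $P$.
\end{theorem}

For such a matrix $Y$, let $R=\{i:d(x_i,y_i)\le n^{1/10}\}$, and let $K$ be the set of columns in which $X_R$ and $Y_R$ differ.

\begin{lemma}\label{fewcolumns}
With high probability, $|K|\le n^{1/3}$ for every such $Y$.
\end{lemma}
\begin{proof}
Put $E=\frac12(X-Y)$, with rows $e_i$, and let $\rho=\lceil n^{1/5}\rceil$. Let $\mathcal U$ be the set of vectors in $\{0,\pm1\}^m$ with at most $n^{1/10}$ nonzero entries. Then $|\mathcal U|\le(2m+1)^{n^{1/10}}\le2^{\rho/2}$, and $e_i\in\mathcal U$ for $i\in R$.

Suppose that $|K|>n^{1/3}$. Fewer than $\rho$ rows of $E_R$ occupy at most $n^{3/10}$ columns. So we can choose $\rho$ rows of $E_R$ successively, each nonzero in a column where the earlier ones vanish. Their index set $B$ satisfies $\operatorname{rank}E_B=\rho$. For $i\in R\setminus B$, the equation $X_Bx_i^\T=Y_By_i^\T$ becomes
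\[
E_Bx_i^\T=-(X_B-2E_B)e_i^\T .
\]
Thus at least $0.8n$ rows of $X$ outside $B$ lie in the set
\[
\{x\in\Omega_m:\ E_Bx^\T=-(X_B-2E_B)e^\T\text{ for some }e\in\mathcal U\}.
\]
Fix $B$ and a matrix $E_B$ of rank $\rho$ with rows in $\mathcal U$, and condition on $X_B$. By \eqref{Od}, the displayed set has density at most $2^{-\rho}|\mathcal U|\le2^{-\rho/2}$. So the event has probability at most $2^n2^{-0.4\rho n}$. The number of choices of $B$ and $E_B$ is at most $(n|\mathcal U|)^\rho=2^{o(n)}$, which proves the lemma.
\end{proof}

\noindent\emph{Proof of Theorem \ref{near}.}
Assume the conclusions of Theorem~\ref{narrow} and Lemmas~\ref{separate} and~\ref{fewcolumns}. The matrices $X_R$ and $Y_R$ have the same Gram matrix and agree outside $K$. So $X_{R,K}$ and $Y_{R,K}$ have the same Gram matrix. As $|K|\le n^{1/3}$, Theorem~\ref{narrow} shows that they differ by a signed permutation of columns, if $K$ is nonempty. After applying it to $Y$, we have $Y_R=X_R$.

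Now let $i$ be any row index and put $v=\frac12(x_i-y_i)$. The equality of the Gram matrices gives $X_Rv^\T=0$. Since $v\in V_{t_0}\cup\{0\}$, Lemma~\ref{separate} with $j=0$ forces $v=0$. Hence $Y=X$. \hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem \ref{main}.}
Given $Y$ with $YY^\T=XX^\T$, take $P$ from Theorem~\ref{far} and apply Theorem~\ref{near} to $YP$. \hfill$\Box$

\section{More discussions on the range of $m$}

A count of Gram matrices shows that the order $n\log n$ in Theorem~\ref{main} cannot be improved.

\begin{theorem}\label{upper}
Fix $\varepsilon>0$. If $m\ge(\frac14+\varepsilon)n\log n$, then with high probability a random $n\times m$ sign matrix is not DG.
\end{theorem}
\begin{proof}
A matrix is DG exactly when its Gram matrix determines the multiset of its columns up to sign. The Gram matrix is a sum over the columns, so adding columns to a matrix that is not DG gives a matrix that is not DG. We may therefore assume that $m=\lceil(\frac14+\varepsilon)n\log n\rceil$.

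By Hoeffding's inequality, with high probability all off-diagonal entries of $XX^\T$ are at most $\sqrt m\log n$ in absolute value. The number of Gram matrices with this property is at most
\[
(3\sqrt m\log n)^{n^2/2}=2^{(1/4+o(1))n^2\log n}.
\]
Each belongs to at most $2^mm!=2^{o(n^2)}$ DG matrices. The product of these two numbers is $o(2^{nm})$.
\end{proof}

Call an $n\times m$ $(0,1)$-matrix $Z$ DG if every $n\times m$ $(0,1)$-matrix $Z'$ with $Z'Z'^\T=ZZ^\T$ arises from $Z$ by permuting columns. For the bipartite graph with biadjacency matrix $Z$, this means that the numbers of walks of length two within the first part determine the graph, up to relabelling the $m$ vertices of the second part.

\begin{corollary}
Theorems~\ref{main} and~\ref{upper} also hold for a uniformly random $n\times m$ $(0,1)$-matrix.
\end{corollary}
\begin{proof}
Let $X(Z)$ be the $(n+1)\times m$ sign matrix consisting of an all-one row followed by the rows of $2Z-J$, where $J$ is the all-one matrix. The diagonal of $ZZ^\T$ lists the row sums of $Z$, so $ZZ^\T$ and $X(Z)X(Z)^\T$ determine each other. Every $(n+1)\times m$ sign matrix can be brought to the form $X(Z)$ by negating columns, in exactly one way. It follows that $Z$ is DG if and only if $X(Z)$ is. It also follows that the proportion of DG matrices is the same among $n\times m$ $(0,1)$-matrices as among $(n+1)\times m$ sign matrices.
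\end{proof}

\section{Concluding remarks}

We have shown that the largest number of columns for which a random binary matrix with $n$ rows is determined by its Gram matrix has order $n\log n$. In particular, almost all matrices of any fixed aspect ratio are DG, whereas Theorem~\ref{span} is confined to $m<n$.

We have not determined the constant. The value of $c$ given by our proof is very small, because Theorem~\ref{stability} describes only additive sets of nearly maximal size. We expect that the counting bound is the truth.

\begin{conjecture}
For every $\varepsilon>0$, almost all $n\times m$ sign matrices with $m\le(\frac14-\varepsilon)n\log_2n$ are DG.
\end{conjecture}

Our argument also gives no efficient way of recovering $X$ from $XX^\T$. It would be interesting to know whether this can be done in polynomial time for a random square sign matrix.

\end{document}
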